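\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,framed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathbb G}
\newcommand{\Sc}{\mathbb S}
\newcommand{\sG}{\mathscr G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\st}{\mathsf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Time-fractional SIEs in the fourth dimension]{Time-fractional SIEs in the fourth dimension: pushing white noise through its critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allouba showed that time-fractional stochastic integral equations (SIEs) driven by space-time white noise have random field solutions only in dimensions $d\le3$. We determine the limits of his lattice equations in the critical dimension $d=4$, for every order $0<\beta\le1/2$. With a Lipschitz coefficient and logarithmically weakened noise, the solution converges in law to the solution of a forward-backward equation driven by a Brownian sheet. For $\beta<1/2$ the Lipschitz constant is unrestricted. In the Brownian-time case $\beta=1/2$ there is a phase transition at noise strength $\pi^{3/2}/\log(1/\delta)$, where $\delta$ is the mesh.

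For the linear equation we also solve the critical and supercritical regimes. At weak lattice coupling, the $L^r$ norm of the solution is comparable to its $L^2$ norm uniformly in time, although both grow exponentially. Whenever the lattice coupling tends to zero and the $L^2$ norm diverges, the normalized solution converges to one symmetric non-Gaussian law, which depends only on $\beta$. For $\beta<1/2$ this covers the original lattice equation, with no weakening of the noise.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, motivation, and statement of results}

Let $\Lambda_\beta$ be the inverse of the stable subordinator with Laplace exponent $s^\beta$. Let $\mathbb K_t$ be the density of a $d$-dimensional Brownian motion at the independent time $\Lambda_\beta(t)$. This is the fundamental solution of $\partial_t^\beta u=\frac12\Delta u$. Allouba \cite{A1,A2} introduced the SIE
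\begin{equation}\label{sie}
U(t,x)=u(t,x)+\int_0^t\!\!\int_{\R^d}\mathbb K_{t-s}(x-y)\,a(U(s,y))\,\mathscr W(ds,dy),\qquad u(t,\cdot)=\mathbb K_t*u_0,
\end{equation}
where $\mathscr W$ is space-time white noise. For $\beta=2^{-k}$ and $d\le3$ he constructed H\"older continuous solutions, both directly and as lattice limits. He asked how far white noise can be pushed, and found a barrier that does not move with $\beta$: for $d\ge4$ the kernel $\mathbb K_t$ is not square integrable.

Much is now known below the barrier, including existence for more general operators \cite{MN1,CHN}, exact moduli of continuity \cite{AX}, and intermittency \cite{MN2,CGS}. Local well-posedness for some singular equations with fractional memory is studied in \cite{ZY}. We know of no result describing \eqref{sie} at the barrier itself. This article gives such a description. Throughout, $d=4$ and $0<\beta\le1/2$.

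\subsection{Recalling the two-dimensional heat equation case}
The closest earlier work concerns the heat equation, $\beta=1$, whose critical dimension is $2$. There one regularizes the noise and weakens it logarithmically, an idea of Bertini and Cancrini \cite{BC}. For linear $a$, Caravenna, Sun and Zygouras \cite{CSZ1} found a phase transition. The solution at a point is asymptotically log-normal below a critical noise strength, and it tends to zero at and above that strength. In the critical window it converges as a random measure \cite{CSZ2}. For nonlinear $a$ with subcritical Lipschitz constant, Dunlap and Gu \cite{DG} identified the pointwise limit through a forward-backward SDE. See \cite{DGr,CD} for extensions and \cite{Tao} for Gaussian fluctuations. Our first theorem is modeled on these results. In particular, the square root of a conditional second moment as effective noise coefficient comes from \cite{DG}.

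The four-dimensional problem has a different geometry. For $|x|\ll t^{\beta/2}$,
\[
\mathbb K_t(x)\approx c_\beta\,t^{-\beta}|x|^{-2},\qquad c_\beta=\frac1{2\pi^2\,\Gamma(1-\beta)} .
\]
Short distances therefore contribute a divergence at every time lag, and the scales are not ordered by time. There is also no semigroup property. When $\beta=1/2$ the time integral contributes a second logarithm.

\subsection{The lattice SIE and its limits: the first main theorem}
Let $\X=\delta\mathbb Z^4$ and $L=\log(1/\delta)$. Let $P^\delta_t$ be the law at time $\Lambda_\beta(t)$ of the random walk on $\X$ with generator $\frac12\Delta_\delta$, started at $0$, where $\Delta_\delta$ is the nearest-neighbor Laplacian. Put $K(t,x)=\delta^{-2}P_t^\delta(x)$ and $u_\delta(t,\cdot)=P_t^\delta*u_0$. The lattice SIE with noise strength $\lambda$ is
\begin{equation}\label{lat}
U_\delta(t,x)=u_\delta(t,x)+\lambda\sum_{y\in\X}\int_0^tK(t-s,x-y)\,a(U_\delta(s,y))\,dW^y(s),
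\end{equation}
where the $W^y$ are independent Brownian motions. The case $\lambda=1$ is the scheme of \cite{A2}. For Lipschitz $a$ and bounded $u_0$, Picard iteration gives a unique solution whose moments are bounded on bounded time intervals. Define
\begin{equation}\label{tune}
\lambda_\delta=\frac{\sqrt2\,\pi\,\Gamma(1-\beta)}{\sqrt L}\quad(\beta<\tfrac12),\qquad\qquad \lambda_\delta=\frac{\pi^{3/2}}{L}\quad(\beta=\tfrac12).
\end{equation}

The limit equations are driven by a white noise $B$ in a variable $w=(p,q)$. Integrals against $B$ are Walsh integrals \cite{W}, and ``adapted'' always refers to the time variable $p$. The variable $q\in[0,1]$ stands for the distance $\delta^q$. We write $\sG_w$ for the $\sigma$-field generated by $B$ on the set $R_w$ defined next.

For $\beta<1/2$, take $B$ on $\R\times[0,1]$ and $R_w=\R\times[0,q]$. Given a continuous function $g$, the limit equation is
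\begin{equation}\label{fb1}
X(t)=g(t)+\int_0^t\!\!\int_0^1(t-p)^{-\beta}\,\E\big[a(X(p))^2\,\big|\,\sG_w\big]^{1/2}B(dw).
\end{equation}
For $\beta=1/2$, take $B$ on $[0,1]^2$ and $R_w=[0,p]\times[0,q]$. Now $p$ stands for the time lag $\delta^{4p}$. Given a number $g$, the limit equation is
\begin{equation}\label{fb2}
X=g+\sqrt2\iint_{0\le p\le q\le1}\E\big[a(X)^2\,\big|\,\sG_w\big]^{1/2}B(dw).
\end{equation}
Solutions are square integrable functionals of $B$. In \eqref{fb1} they are also measurable, adapted, and locally bounded in $L^2$.

\begin{framed}
\begin{thm}[Lattice limits in the fourth dimension]\label{main1}
Let $u_0$ be bounded and continuous, and let $a$ have Lipschitz constant $\ell$. If $\beta=1/2$, assume $\ell<1$. Take $\lambda=\lambda_\delta$ and let $\delta\to0$.

\textup{(i)} Equations \eqref{fb1} and \eqref{fb2} have unique solutions. Let $X_{t,x}$ denote $X(t)$ with $g=u(\cdot,x)$ if $\beta<1/2$, and $X$ with $g=u(t,x)$ if $\beta=1/2$.

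\textup{(ii)} If $t>0$ and $x_\delta\to x$, then $U_\delta(t,x_\delta)\to X_{t,x}$ in law, with second moments. Let a second point be at distance $\delta^{q+o(1)}$ from $x_\delta$, with $0<q<1$. Let its time lag be $0$ if $\beta<1/2$, and $\delta^{4p+o(1)}$ with $0<p<1$ if $\beta=1/2$. Then the two values converge jointly to two copies of $X_{t,x}$ whose noises agree on $R_w$ and are independent elsewhere.

\textup{(iii)} Put $\bar a(s,y)=\|a(X_{s,y})\|_2$. Jointly for finitely many $t>0$ and $\phi\in C_c(\R^4)$,
\[
\frac{\delta^4}{\lambda_\delta}\sum_{x\in\X}\phi(x)(U_\delta-u_\delta)(t,x)\ \Longrightarrow\ \int_0^t\!\!\int_{\R^4}(\mathbb K_{t-s}*\phi)(y)\,\bar a(s,y)\,\mathscr W(ds,dy).
\]
\end{thm}
\end{framed}

\subsection{At and beyond the critical point: the second main theorem}
Now let $a(u)=u$ and $u_0=1$, and let $\lambda$, $\delta$ and $t$ be arbitrary. Put
\[
\eps=\lambda\,\delta^{1/\beta-2},\qquad m=\|U_\delta(t,x)\|_2 .
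\]
We call $\eps$ the lattice coupling. It is the noise strength after rescaling to the unit lattice. When $m$ diverges, the limit solves an equation without initial data:
\begin{align}
X(t)&=\int_{-\infty}^t\int_0^1\frac{(t-p)^{-\beta}e^{-(t-p)/2}}{\sqrt{\Gamma(1-2\beta)}}\,\E\big[X(p)^2\,\big|\,\sG_w\big]^{1/2}B(dw)&&(\beta<\tfrac12),\label{cr1}\\
X&=\sqrt2\iint_{0\le p\le q\le1}\E\big[X^2\,\big|\,\sG_w\big]^{1/2}B(dw)&&(\beta=\tfrac12).\label{cr2}
\end{align}
A solution of \eqref{cr1} is called stationary if shifting $B$ in time shifts $X$ by the same amount.

\begin{framed}
\begin{thm}[Moment equivalence and the universal law]\label{main2}
Let $a(u)=u$ and $u_0=1$.

\textup{(i)} For every $r\ge2$ there are $\eps_r>0$ and $C_r<\infty$, depending only on $r$ and $\beta$, such that $\eps\le\eps_r$ implies
\[
\|U_\delta(t,x)\|_r\le C_r\|U_\delta(t,x)\|_2\qquad\text{for all }t\ge0 .
\]

\textup{(ii)} Equation \eqref{cr1} has exactly one stationary solution with second moment $1$, and \eqref{cr2} has exactly one solution with second moment $1$. The law $\nu_\beta$ of $X(0)$, respectively $X$, is symmetric and has no atoms. Its moments are finite, and its fourth moment exceeds $3$.

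\textup{(iii)} Along every sequence of parameters $(\lambda,\delta,t)$ with $\eps\to0$ and $m\to\infty$,
\[
U_\delta(t,x)/m\ \Longrightarrow\ \nu_\beta ,
\]
and all moments converge. In particular $|U_\delta(t,x)|\to\infty$ in probability.
\end{thm}
\end{framed}

Here are three consequences.
\begin{enumerate}
\item Let $\beta<1/2$, $\lambda=1$ and $t>0$. Then (iii) applies as $\delta\to0$. So the unmodified scheme of \cite{A2} has a nondegenerate pointwise limit in dimension four after division by a deterministic constant.
\item Let $\beta=1/2$, $\lambda=\hat\lambda\pi^{3/2}/L$ and $t>0$. Theorem \ref{main1} gives the limit for $\hat\lambda<1$. Part (iii) gives it for every $\hat\lambda\ge1$, and this limit does not depend on $\hat\lambda$. In particular, the condition $\ell<1$ is sharp.
\item For fixed parameters with $\eps\le\eps_r$ there is $\theta>0$ such that $t^{-1}\log\E|U_\delta(t,x)|^{r'}\to r'\theta/2$ for all $r'\in[2,r]$. Thus the solution grows exponentially but is not intermittent up to order $r$.
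\end{enumerate}
For the planar heat equation, bounds like (i) hold strictly below the critical point \cite{LZ}. They fail at and above it, since the solution then tends to zero in probability. Table \ref{tab} compares the cases.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}\hline
Equation & Noise strength & Subcritical limit & Linear case, $m\to\infty$\\ \hline
$\beta=1$, $d=2$ & $L^{-1/2}$ & \cite{CSZ1,DG} & $U\to0$ \cite{CSZ1}\\
$\beta<1/2$, $d=4$ & $L^{-1/2}$ & \eqref{fb1} & $U/m\Rightarrow\nu_\beta$\\
$\beta=1/2$, $d=4$ & $L^{-1}$ & \eqref{fb2} & $U/m\Rightarrow\nu_{1/2}$\\ \hline
\end{tabular}
\smallskip
\caption{Pointwise limits in the critical dimension.}\label{tab}
\end{table}

We do not treat $d\ge5$, or nonlinear coefficients beyond the range of Theorem \ref{main1}.

The proofs rest on two tools. Proposition \ref{transfer} extracts a Brownian sheet from any stationary stochastic integrand, and turns local averages into conditional expectations. It takes the place of the Markov property. Lemma \ref{spectral} controls the fluctuations of $U_\delta^2$ for all times. It plays the role that transience plays in the second moment method for directed polymers \cite{Bo}, with $U_\delta^2$ in place of the partition function.

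\section{Key estimates}

We write $z=(s,y)\in\R\times\X$, $\int dz=\int ds\sum_y$, and $\int\cdot\,W(dz)=\sum_y\int\cdot\,dW^y(s)$, with two-sided Brownian motions. Kernels vanish at negative times, and $\|\cdot\|$ is their $L^2$ norm. Constants $c,C$ may depend on $\beta$, and $\delta$ is assumed small.

\subsection{Kernel estimates}
Put $k(t)=\sum_xK(t,x)^2$ and
\[
v(x)=(2\pi^2L)^{-1/2}\,\delta^2|x|^{-2}\,\one\{\delta\le|x|\le1\}.
\]
Comparison with an integral gives, uniformly in $0\le q_1\le q_2\le1$,
\begin{equation}\label{mass}
\sum_{\delta^{q_2}\le|x|\le\delta^{q_1}}v(x)^2=q_2-q_1+O(1/L).
\end{equation}
Define the model kernel by
\[
\cK(t,x)=t^{-\beta}v(x)\quad(\beta<\tfrac12),\qquad \cK(t,x)=(2Lt)^{-1/2}v(x)\one\{|x|^4\le t\le1\}\quad(\beta=\tfrac12).
\]

\begin{lem}[Product form of the kernel]\label{kernel}
\textup{(i)} The ratio of $K(t,x)$ to $c_\beta t^{-\beta}\delta^2|x|^{-2}$ is at least $c$ when $0<|x|\le t^{\beta/2}$. It tends to $1$ as $|x|/\delta\to\infty$ and $|x|t^{-\beta/2}\to0$.

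\textup{(ii)} The function $k$ is decreasing, and $k(t)\le Ct^{-2\beta}\log(1+t^{2\beta}\delta^{-4})$. As $t^{\beta/2}/\delta\to\infty$,
\[
k(t)\sim2\pi^2c_\beta^2\,t^{-2\beta}\log(t^{\beta/2}/\delta).
\]

\textup{(iii)} As $\delta\to0$, $\|e^{-t/2}(\lambda_\delta K-\cK)\|\to0$. Also $\|e^{-t/2}\cK\|^2$ tends to $\Gamma(1-2\beta)$ if $\beta<1/2$, and to $1$ if $\beta=1/2$.
\end{lem}

\begin{proof}
Since $P^\delta_t(\delta x)=P^1_{t\delta^{-2/\beta}}(x)$, we may take $\delta=1$ in (i) and (ii). The density $\varphi$ of $\Lambda_\beta(1)$ is bounded, continuous and positive on $[0,\infty)$, with $\varphi(0)=1/\Gamma(1-\beta)$; see \cite{MS}. If $\mathsf p_s$ is the transition function of the walk, then
\[
P_t^1(x)=t^{-\beta}\int_0^\infty\mathsf p_s(x)\varphi(st^{-\beta})\,ds .
\]
We have $\int_0^\infty\mathsf p_s(x)ds\sim(2\pi^2|x|^2)^{-1}$ and $\mathsf p_s(x)\le Cs^{-2}$; see \cite{LL}. Hence the times $s>A|x|^2$ carry a fraction at most $C/A$ of $\int\mathsf p_s(x)ds$. Taking $A$ large gives both claims in (i).

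The Fourier transform of $P_t^1$ is $E_\beta(-t^\beta\psi(\xi))$, where $\psi(\xi)=\sum_i(1-\cos\xi_i)$ and $E_\beta(-b)=\int_0^\infty e^{-bs}\varphi(s)ds$. This function of $b$ decreases, is at most $C/(1+b)$, and is asymptotic to $\varphi(0)/b$. Plancherel's formula gives (ii).

By (ii) and \eqref{mass}, the squared norms of $e^{-t/2}\lambda_\delta K$ and $e^{-t/2}\cK$ both have the stated limit. By (i), the ratio of these nonnegative kernels tends to $1$ on a set carrying all but $o(1)$ of the mass of $e^{-t}\cK^2$. So their inner product has the same limit, which proves (iii).
\end{proof}

\subsection{A spectral estimate}\label{secspec}
In this subsection $\lambda$ is chosen so that
\begin{equation}\label{norm}
G(t,x)=\lambda e^{-t/2}K(t,x)\quad\text{satisfies}\quad\|G\|=1 .
\end{equation}
Then $\lambda\asymp\lambda_\delta$, and $\rho=G^2$ is a probability density. Fourier variables are $\Xi=(\omega,\xi)$, where $\omega\in\R$ and $\xi$ lies in the torus $[-\pi/\delta,\pi/\delta]^4$. Here $|\xi|$ is the distance to $0$ in the torus. By Plancherel's formula, $S=(2\pi)^{-5}\delta^4|\hat G|^2$ is a probability density. Under an auxiliary probability $\mathbf P$, let $\Xi_i=(\omega_i,\xi_i)$, $i=1,2$, be independent with density $S$.

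\begin{lem}[Uniform integrability of the renewal symbol]\label{spectral}
\textup{(i)} The density of $\xi_1$ is at most $CL^{-1}(1+|\xi|)^{-4}$.

\textup{(ii)} Let $\Theta=|1-\hat\rho(\Xi_1+\Xi_2)|$. Then $\mathbf E[F\Theta^{-2}]\le C(\mathbf EF)^{1/10}$ for every random variable $F$ with $0\le F\le1$.
\end{lem}

\begin{proof}
Put $\psi_\delta(\xi)=\delta^{-2}\psi(\delta\xi)\asymp|\xi|^2$. The density of $\xi_1$ is at most $C\lambda^2\int_0^\infty e^{-t}(1+t^{2\beta}|\xi|^4)^{-1}dt$, which gives (i).

The Laplace transform of $t\mapsto E_\beta(-t^\beta b)$ is $s^{\beta-1}/(s^\beta+b)$. With $s=\frac12+i\omega$ we get
\[
S(\omega,\xi)=\frac{\lambda^2|s|^{2\beta-2}}{(2\pi)^5|s^\beta+\psi_\delta(\xi)|^2}\le\frac{C\lambda^2}{(1+|\omega|)(1+|\xi|)^4}.
\]
Convolving this bound with itself gives
\[
S*S\le C\lambda^4\,\frac{\log(2+|\omega|)}{1+|\omega|}\,\frac{\log(2+|\xi|)}{(1+|\xi|)^4}.
\]
Therefore, for all $h,r>0$,
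\begin{equation}\label{box}
\mathbf P\big(|\omega_1+\omega_2|\le h,\ |\xi_1+\xi_2|\le r\big)\le C\lambda^4\log^2(1+\sqrt h)\,\log^2(1+r^2).
\end{equation}

We next bound $|1-\hat\rho|$ from below. The spatial Fourier transform of $\rho(t,\cdot)$ is a convolution of nonnegative functions, so it lies between $0$ and its value at $\xi=0$. Taking real parts, we find
\[
|1-\hat\rho(\omega,\xi)|\ge\max\Big\{\int(1-\cos\xi\cdot y)\rho(z)dz,\ \frac12\int(1-\cos\omega s)\rho(z)dz\Big\}.
\]
The average of $1-\cos\xi\cdot y$ over a lattice shell $r\le|y|<2r$ with $r\ge10\delta$ is at least $c(1\wedge r^2|\xi|^2)$. The analogous bound holds for $1-\cos\omega s$ on $[r,2r]$.

By Lemma \ref{kernel}(i), a shell with $r\le1/2$ has $\rho$-mass at least $c\lambda^2$. If $\beta=1/2$ it has mass at least $c\lambda^2\log(1/r)$. By Lemma \ref{kernel}(ii), the time marginal of $\rho$ is at least $c$ on $[1,2]$ if $\beta<1/2$, and at least $c/(Ls)$ on $[\delta,2]$ if $\beta=1/2$. Sum over dyadic $r$ and put $l=\log(1+|\xi|^2)$. This gives
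\[
|1-\hat\rho(\omega,\xi)|\ge c\begin{cases}\max\{l/L,\ 1\wedge\omega^2\},&\beta<\frac12,\\[2pt]
\max\{(l+l^2)/L^2,\ 1\wedge L^{-1}\log(1+\omega^2)\},&\beta=\frac12.\end{cases}
\]

Now insert this in \eqref{box}, for $x$ below a small constant. If $\beta<1/2$, then $\mathbf P(\Theta\le x)\le CL^{-2}x^{1/2}(xL)^2=Cx^{5/2}$. If $\beta=1/2$, then
\[
\mathbf P(\Theta\le x)\le CL^{-4}\max\{(xL)^{1/2},(xL)^2\}\,\min\{xL^2,(xL^2)^2\}.
\]
For $x\ge1/L$ this is at most $Cx^3$. For $x\le1/L$, bound the minimum by $(xL^2)^{7/4}$ to get $Cx^{9/4}$. So $\mathbf P(\Theta\le x)\le Cx^{9/4}$ in all cases, and $\mathbf E\,\Theta^{-20/9}\le C$. H\"older's inequality gives (ii).
\end{proof}

\subsection{A Brownian sheet from a stationary integrand}\label{secsheet}
The following notation lets us treat both cases together. Put $q(y)=\log|y|/\log\delta$ and $\X_q=\{y\in\X:|y|_\infty\le\delta^q\}$. Fix $T\ge0$, with $T=0$ if $\beta=1/2$.
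\[
\begin{array}{l|c|c}
&\beta<1/2&\beta=1/2\\ \hline
\text{scale space }\Sc&(-\infty,T]\times[0,1]&[0,1]^2\\
\text{scale }w(z)&(s,q(y))&\big(\log|s|/(4\log\delta),\,q(y)\big)\\
\text{weight }H(z)&v(y)\one\{s\le T\}&(4L|s|)^{-1/2}v(y)\one\{-1\le s\le-\delta^4\}\\
\text{shift group }\G&\{0\}\times\X&\R\times\X\\
\text{box }\square_w\subset\G&\{0\}\times\X_q&[-\delta^{4p},0]\times\X_q\\
\text{time }\st(w)&p&0\\
\text{kernel }\kappa_t(w)&(t-p)^{-\beta}\one\{p<t\}&\sqrt2\,\one\{p\le q\}\quad(\text{only }t=0)
\end{array}
\]
Then $\cK((t,0)-z)=\kappa_t(w(z))H(z)$. By \eqref{mass}, the set $\{z:w(z)\in D\}$ has $H^2$-mass $|D|+O(1/L)$ for each bounded rectangle $D\subset\Sc$.

The group $\G$ acts on the canonical space of $W$ by measure-preserving shifts $\tau_\zeta$. A field $\sigma$ is \emph{stationary} if $\sigma(z)\circ\tau_\zeta=\sigma(z+\zeta)$ for $\zeta\in\G$. For a probability $\pi$ on $\G$ and a random variable $F$, put $\pi F=\int F\circ\tau_\zeta\,\pi(d\zeta)$. When $\pi$ is uniform on $\square_w$ we write $A_wF$.

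Let $n=\lfloor\sqrt L\rfloor$, so that $\delta^{1/n}\le e^{-\sqrt L}$. We say that a family $(\pi_w)$ \emph{has scale $w$} if the following holds whenever $q\le1-5/n$. The measure $\pi_w$ is supported in $\square_{w-(2/n,2/n)}$, and translation by any element of $\square_{w+(2/n,2/n)}$ changes it by at most $C\delta^{1/n}$ in total variation. The uniform measures on the boxes $\square_w$ are an example.

The next lemma is a square function form of the mean ergodic theorem, proved by the usual spectral method; compare \cite{JOR}. When $\beta<1/2$, the variable $p$ is to be omitted from its statement and proof.

\begin{lem}[Averages agree at most scales]\label{average}
If $(\pi_w)$ has scale $w$, then
\[
\int_{[0,1]^2}\|\pi_wF-A_wF\|_2^2\,dw\le C\|F\|_2^2/n .
\]
\end{lem}

\begin{proof}
By the spectral theorem it suffices to bound the corresponding integral for each character $\chi$ of $\G$. Write its frequencies as $|\omega|=\delta^{-4p_0}$ and $|\xi|_\infty=\delta^{-q_0}$. We may discard the $w$ with $q>1-5/n$.

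If $p>p_0+3/n$ and $q>q_0+3/n$, then $\chi=1+O(\delta^{1/n})$ on both supports. If $p<p_0-3/n$ or $q<q_0-3/n$, then some $\zeta\in\square_{w+(2/n,2/n)}$ has $|\chi(\zeta)-1|\ge1$. Translating by $\zeta$ shows that both averages of $\chi$ are $O(\delta^{1/n})$. The remaining $w$ have measure $O(1/n)$.
\end{proof}

Let $\delta\to0$ along a sequence. Let $\sigma=\sigma_\delta$ be stationary predictable fields such that the variables $\sigma_\delta(z)^2$, over all $\delta$ and all $z$ with $s\le T$, are uniformly integrable. Define
\[
Q_w=A_w\big[\sigma(\st(w),0)^2\big],\qquad I(h)=\int h(w(z))H(z)\sigma(z)\,W(dz).
\]
Here $h$ is a step function on $\Sc$, a square integrable function of $p$ alone, or $\kappa_0$. Each such $h$ can be approximated by step functions in the seminorm $\|h\|+\limsup_\delta\|(h\circ w)H\|$.

Two $\delta$-dependent points of $\G$ are \emph{$w$-separated} if their spatial distance is $\delta^{q+o(1)}$ and, when $\beta=1/2$, their time lag is $\delta^{4p+o(1)}$.

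\begin{prop}[Transfer principle]\label{transfer}
On the probability space of $W$ there are white noises $B_\delta$ on $\Sc$ with the following properties. For a functional $F$ of $B$ write $F^\delta=F(B_\delta)$, and let $w$ be an interior point of $\Sc$.

\textup{(a)} If $\zeta_1,\dots,\zeta_j$ are pairwise $w$-separated and $F_1,\dots,F_j$ are measurable, then $(F_i^\delta\circ\tau_{\zeta_i})_i\Rightarrow(F_i(B^i))_i$. Here the white noises $B^i$ agree on $R_w$ and are independent elsewhere.

\textup{(b)} For $F\in L^1$, $\ \big\|A_wF^\delta-\E[F|\sG_w]^\delta\big\|_1\to0$.

\textup{(c)} For every adapted $\Phi$ with $\E\int_\Sc\Phi^2<\infty$,
\[
\E\Big[I(h)\Big(\int\Phi\,dB\Big)^{\!\delta}\,\Big]-\int_\Sc h(w)\,\E\big[Q_w^{1/2}\,\Phi_w^\delta\big]\,dw\to0 .
\]
\end{prop}

\begin{proof}
We use the martingale central limit theorem in the following form. If the total brackets of a vector of continuous martingales started at $0$ converge in probability to a constant matrix, then the terminal values converge to the centered Gaussian law with that covariance.

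\emph{Step 1: truncation.} Put $\eta=1/\log L$. Truncate $|\sigma|$ to the interval $[\eta,1/\eta]$ and keep its sign, with $\operatorname{sgn}0=1$. By uniform integrability, this changes $\sigma(z)$ and $Q_w^{1/2}$ by $o(1)$ in $L^2$, uniformly in $z$ and $w$. So we may assume $\eta\le|\sigma|\le1/\eta$. An error $O(L^{-c})$ multiplied by a power of $1/\eta$ is still $o(1)$.

\emph{Step 2: construction.} Let $\bar w$ be obtained from $w$ by rounding $q$ down to a multiple of $1/n$, and also $p$ if $\beta=1/2$. A \emph{cell} is a level set of $z\mapsto\bar w(z)$. For $\beta<1/2$ a cell lies in one time slice, and the estimates below are applied in each slice and then integrated in time. For a bounded rectangle $D$ set
\[
\Sigma(z)=A_{\bar w(z)}[\sigma(z)^2],\qquad B'(D)=\int_{w(z)\in D}H(z)\frac{\sigma(z)}{\Sigma(z)^{1/2}}\,W(dz).
\]
The integrand is predictable because the boxes contain no positive times. We claim that, for $i=0,1$,
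\begin{equation}\label{bracket}
\int_{w(z)\in D}H(z)^2\sigma(z)^2\,\Sigma(z)^{i/2-1}dz-\int_DQ_w^{i/2}dw\to0\quad\text{in }L^2 .
\end{equation}

The following three families have scale $w$:
\begin{itemize}
\item the uniform measure on $\square_{\bar w}$;
\item its translate by any chosen point of the cell of $w$;
\item the normalized measure $H^2dz$ on that cell.
\end{itemize}
For $\beta<1/2$ the last two refer to the spatial coordinate only. By Lemma \ref{average} we may first replace $\Sigma(z)$ by $Q_{\bar w(z)}$ in \eqref{bracket}. We may next replace the $H^2$-average of $\sigma^2$ over each cell by $Q_{\bar w}$, and finally $Q_{\bar w}$ by $Q_w$. Each replacement costs $C\eta^{-C}n^{-1/2}$ in $L^2$. The cells cut by the boundary of $D$ have total mass $O(1/n)$. By \eqref{mass}, the mass of a cell equals its Lebesgue measure up to a factor $1+O(n/L)$. This proves \eqref{bracket}.

For $i=0$, \eqref{bracket} says that the bracket of $B'(D)$ tends to $|D|$. Disjoint rectangles give orthogonal martingales. Hence $B'$, indexed by rational rectangles, converges in law to white noise. So there are couplings of the two laws under which the difference tends to $0$ in probability. We realize them on the given space by using the independent variable $W^0(T+1)-W^0(T)$ \cite[Theorem 6.10]{Ka}. This defines exact white noises $B_\delta$. Since second moments converge,
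\begin{equation}\label{close}
\|B_\delta(D)-B'(D)\|_2\to0
\end{equation}
for rational rectangles, and then by approximation for all bounded rectangles.

\emph{Step 3: proof of \textup{(a)}.} Each $B_\delta\circ\tau_\zeta$ has exactly the law of $B$. So it suffices to prove joint convergence on finitely many rectangles that lie at distance at least some $b>0$ from the lines through $w$ that bound $R_w$. By \eqref{close} we may work with $B'$.

Suppose $D\subset R_w$. On $\{w(z)\in D\}$, the shift $\zeta_i-\zeta_{i'}$ changes $|y|$ and $|s|$ by a factor $1+O(\delta^{b/2})$. It therefore changes $H$ by such a factor. It preserves $\bar w(z)$ and membership in $D$ outside a set of $H^2$-mass $O(n/L)$. Thus
\[
\|B'(D)\circ\tau_{\zeta_i}-B'(D)\circ\tau_{\zeta_{i'}}\|_2\to0 .
\]

Suppose $D$ is disjoint from $R_w$. The integrand of $B'(D)\circ\tau_{\zeta_i}$ is supported within distance $\delta^{q+b}$ of $\zeta_i$ or, if $\beta=1/2$, within time lag $\delta^{4(p+b)}$ of it. For $i'\ne i$ and any bounded rectangle $D'$, this region has mass $O(\delta^b)$ under $\one_{D'}(w(z-\zeta_{i'}))H(z-\zeta_{i'})^2dz$. By the Cauchy--Schwarz inequality, the bracket of $B'(D)\circ\tau_{\zeta_i}$ with $B'(D')\circ\tau_{\zeta_{i'}}$ tends to $0$. The martingale central limit theorem now gives (a).

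\emph{Step 4: proof of \textup{(b)}.} Both operations are contractions of $L^1$, so we may take $F$ bounded. Put $\bar F=\E[F|\sG_w]$. Then $\|A_wF^\delta-\bar F^\delta\|_2^2$ is the average over $\zeta_1,\zeta_2\in\square_w$ of
\[
\E\big[(F^\delta\circ\tau_{\zeta_1}-\bar F^\delta)(F^\delta\circ\tau_{\zeta_2}-\bar F^\delta)\big].
\]
For all but a vanishing fraction of pairs, the points $0,\zeta_1,\zeta_2$ have mutual distances at least $\delta^q/L$ and, if $\beta=1/2$, time lags at least $\delta^{4p}/L$. Along any sequence of such pairs, (a) shows that the expectation tends to $0$, since the $F(B^i)$ are conditionally independent given $\sG_w$, with mean $\bar F$.

\emph{Step 5: proof of \textup{(c)}.} Both terms are bilinear in $(h,\Phi)$. Their upper limits are bounded by a constant times the seminorm of $h$ times the $L^2$ norm of $\Phi$. So take $h=\one_D$ and $\Phi=F\one_{D'}$, where $F$ is a bounded continuous function of finitely many values of $B$ on rectangles preceding $D'$ in time. By \eqref{close} and It\^o's isometry, the first term equals
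\[
\E\Big[F(B')\int_{w(z)\in D\cap D'}H^2\sigma^2\Sigma^{-1/2}dz\Big]+o(1).
\]
Now apply \eqref{bracket} with $i=1$, and use \eqref{close} again.
\end{proof}

\section{Proof of the first main theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Part \textup{(i)}.} The triangle inequality for conditional $L^2$ norms gives
\[
\big\|\E[a(X)^2|\sG_w]^{1/2}-\E[a(X')^2|\sG_w]^{1/2}\big\|_2\le\ell\|X-X'\|_2 .
\]
Hence the right side of \eqref{fb2} is an $\ell$-contraction of $L^2$. When $\beta<1/2$, conditioning on $\sG_w$ preserves adaptedness. The right side of \eqref{fb1} is then a contraction for the norm $\sup_{t\le T}e^{-bt}\|X(t)\|_2$ once $b$ is large.

From now on write $X(0)=X$ if $\beta=1/2$, and put $J_w=\E[a(X(\st(w)))^2|\sG_w]^{1/2}$. If $\beta<1/2$, set $J_w=0$ for $p<0$.

\emph{Reduction to a stationary equation.} Fix $(t,x)$ and the corresponding $g$. Let $V$ solve
\[
V(z)=g(s)+\int\cK(z-z')\,\sigma(z')\,W(dz'),\qquad\sigma=a(V).
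\]
For $\beta<1/2$ this equation is posed for $s\ge0$, with $\sigma=0$ at negative times. For $\beta=1/2$ it is posed for all $s\in\R$, and $g$ is constant.

As in part (i), the Picard iterates converge in $L^2$ uniformly in small $\delta$. Each iterate is stationary, and Burkholder's inequality bounds it in $L^4$ uniformly in $\delta$. For $\beta<1/2$ these statements hold on bounded time intervals. So $\sigma$ is stationary and $\sigma^2$ is uniformly integrable.

We claim that
\begin{equation}\label{UV}
\|U_\delta(z_\delta)-V(z_\delta)\|_2\to0\quad\text{whenever }z_\delta\to(t,x).
\end{equation}
Fix $\ell'>\ell$, with $\ell'<1$ if $\beta=1/2$. On $[0,t+1]\times\X$, the function $D=\|U_\delta-V\|_2^2$ satisfies $D\le e_\delta+\ell'^2\lambda_\delta^2K^2*D$. The error $e_\delta$ comes from replacing $u_\delta$ by $g$ and $\lambda_\delta K$ by $\cK$, and it is bounded.

We have $u_\delta\to u$ locally uniformly. With Lemma \ref{kernel}(iii), this shows that $e_\delta(s,y)\to0$ as $\delta\to0$ and $y\to x$. The convergence is uniform in $s$ if $\beta<1/2$, and it holds as $s\to t$ if $\beta=1/2$. Iterating,
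\[
D\le\sum_{j\ge0}(\ell'^2\lambda_\delta^2K^2)^{*j}*e_\delta .
\]
By Lemma \ref{kernel}, the masses of these measures on $[0,t+1]\times\X$ are summable uniformly in $\delta$. Each measure concentrates at $y=0$, and also at $s=0$ if $\beta=1/2$. This proves \eqref{UV}.

\emph{Part \textup{(ii)}.} Apply Proposition \ref{transfer} to $\sigma$, with $T=t$ if $\beta<1/2$. We have $V(s,0)=g(s)+I(\kappa_s)$ and $\E Q_w=\E\sigma(\st(w),0)^2$. Expanding the square and using (c),
\[
d_\delta(s):=\|V(s,0)-X(s)^\delta\|_2^2=\int\kappa_s(w)^2\,\|Q_w^{1/2}-J_w^\delta\|_2^2\,dw+o(1).
\]
By (b), $J_w^\delta$ differs by $o(1)$ in $L^2$ from $(A_w[a(X(\st(w))^\delta)^2])^{1/2}$. The triangle inequality in $L^2(\square_w)$ and stationarity then give
\[
\|Q_w^{1/2}-J_w^\delta\|_2^2\le\ell^2d_\delta(\st(w))+o(1).
\]
By Fatou's lemma, the bounded function $\bar d=\limsup d_\delta$ satisfies $\bar d\le\ell^2\bar d$ if $\beta=1/2$. If $\beta<1/2$ it satisfies $\bar d(s)\le\ell^2\int_0^s(s-p)^{-2\beta}\bar d(p)dp$. In both cases $\bar d=0$. Together with \eqref{UV}, stationarity and (a), this proves (ii).

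\emph{Part \textup{(iii)}.} The left side in (iii) equals
\[
\delta^2\int_{0<s<t}(P^\delta_{t-s}*\phi)(y)\,a(U_\delta(z))\,W(dz).
\]
The bracket of two such martingales has the form $\delta^4\int F_\delta(z)a(U_\delta(z))^2dz$. The deterministic weights $F_\delta$, extended to be constant on lattice cubes, converge in $L^1(\R\times\R^4)$ to their continuum counterparts. Translations are continuous in $L^1$. So replacing $a(U_\delta(z))^2$ by its average over $z+\square_w$ changes the bracket by $o(1)$ in $L^1$, for fixed $p,q\in(0,1)$.

By \eqref{UV}, the relation $\bar d=0$ and (b), the $L^1$ distance of this average from $\bar a(z)^2$ has upper limit at most
\[
\big\|\E[a(X_z)^2|\sG_w]-\bar a(z)^2\big\|_1 .
\]
This tends to $0$ as $q\to0$, because $\sG_w$ decreases to a trivial $\sigma$-field. By dominated convergence, the brackets converge in $L^1$ to the covariances in (iii). The martingale central limit theorem finishes the proof.
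\end{proof}

\section{Proof of the second main theorem}

\subsection{Rescaling and the second moment}
By Brownian scaling, the solution with parameters $(\lambda,\delta)$ at time $t$ has the law of the solution with parameters $(\eps,1)$ at time $t\delta^{-2/\beta}$. On the unit lattice $k\le1$ and $\int_0^\infty k=\infty$. So there is a unique $\vartheta\in(0,\eps^2]$ with $\eps^2\int e^{-\vartheta t}k(t)dt=1$. Rescaling to the mesh $\vartheta^{\beta/2}$, we may assume the normalization \eqref{norm}. Small $\eps$ then means small $\delta$. We keep the notation of Section \ref{secspec}.

Put $Z=e^{-t/2}U_\delta$, $b(t)=e^{-t/2}$ and $f(t)=\E Z(t,x)^2=e^{-t}m(t)^2$. All three are set to $0$ for $t<0$. Then
\begin{equation}\label{damped}
Z(z)=b(s)+\int G(z-z')Z(z')\,W(dz'),\qquad f=b^2+\bar\rho*f,
\end{equation}
where $\bar\rho(t)=\lambda^2e^{-t}k(t)$ is the time marginal of $\rho$. Let $M=1/\int_1^\infty\bar\rho$. By Lemma \ref{kernel}, $M\le C$ if $\beta<1/2$, and $M\le CL$ if $\beta=1/2$.

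\begin{lem}[Uniform renewal bounds]\label{renewal}
For $0\le s\le t$ and $t>0$,
\[
f(s)\le Cf(t),\qquad c\le f(t)\le CM,\qquad 1-\frac{m(t-s)^2}{m(t)^2}\le CMs\,\frac{1+t}{t}.
\]
\end{lem}

\begin{proof}
Let $\mathcal R=\sum_{j\ge0}\bar\rho^{*j}$ be the renewal measure, so that $f=\mathcal R*b^2$. A unit interval has $\mathcal R$-mass at most $M$, whence $f\le CM$. The chaos expansion gives
\[
m(t)^2=\sum_jm_j(t),\qquad m_j(t)=\int_{s_1+\dots+s_j\le t}\prod_i\lambda^2k(s_i)\,ds_i .
\]
Hence $m$ increases, and $f\ge f(s)/e$ on $[s,s+1]$.

Since $k$ decreases, $\int_{x+1}^\infty\bar\rho\le e^{-1}\int_x^\infty\bar\rho$ for all $x\ge0$. If $t>s+1$, the first renewal after time $t-s-1$ therefore occurs by time $t-s$ with probability at least $1-e^{-1}$. Restarting there gives $f(t)\ge cf(s)$. Since $f(0)=1$, we also get $f\ge c$.

Finally, monotonicity of $k$ gives $m_j(\alpha t)\ge\alpha^jm_j(t)$ for $0\le\alpha\le1$. Thus
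\[
m(t)^2-m(t-s)^2\le\frac st\sum_j(j+1)m_j(t)=\frac st\,e^t(\mathcal R*f)(t)\le\frac{Cs}t\,m(t)^2\,\mathcal R[0,t],
\]
and $\mathcal R[0,t]\le M(1+t)$.
\end{proof}

\subsection{Higher moments for all times}

\begin{prop}[Moment equivalence and concentration]\label{moments}
For $r\ge4$ and $\delta\le\delta_r$ we have $\|Z(t,x)\|_r^2\le C_rf(t)$ for all $t\ge0$. Moreover, if $\pi$ is uniform on $\X_q$ with $0<q<1$, then
\begin{equation}\label{conc}
\limsup_{\delta\to0}\ \sup_{t\ge0}\ \big\|\pi*Z^2(t,0)/f(t)-1\big\|_2\le Cq^{1/40}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an expansion of $Z^2$.} For a symmetric kernel $\cA$ define
\[
Y(z')=\int_{s''<s'}\cA(z',z'')Z(z'')\,W(dz''),\qquad\cQ(\cA)=2\int Y(z')Z(z')\,W(dz').
\]
It\^o's formula and \eqref{damped} give $Z^2-f=\rho*(Z^2-f)+\mathsf N$, where
\[
\mathsf N(z)=2b(s)\int G(z-z')Z(z')W(dz')+\cQ\big(G(z-\cdot)\otimes G(z-\cdot)\big).
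\]
Let $\pi$ be a probability on $\X$, let $z=(t,0)$, and let $\mu=\pi*\sum_{i<i_0}\rho^{*i}$. Iterating and using the stochastic Fubini theorem,
\begin{equation}\label{expand}
\pi*Z^2(z)-f(t)=2\int\cB(z')Z(z')\,W(dz')+\cQ(\cA)+\pi*\rho^{*i_0}*(Z^2-f)(z),
\end{equation}
where
\begin{align*}
\cA(z',z'')&=\int G(z-z_1-z')\,G(z-z_1-z'')\,\mu(dz_1),\\
\cB(z')&=\int b(t-s_1)\,G(z-z_1-z')\,\mu(dz_1).
\end{align*}
For fixed $\delta$ and $t$, the last term of \eqref{expand} tends to $0$ in every $L^r$ as $i_0\to\infty$. Our bounds will not depend on $i_0$, so we omit this term.

The Fourier transform of $\cA$ has modulus $|\hat\mu(\Xi_1+\Xi_2)\hat G(\Xi_1)\hat G(\Xi_2)|$, and $|\hat\mu|\le2|\hat\pi|/|1-\hat\rho|$. Let $\cA_E$ be the part of $\cA$ whose spatial frequencies $(\xi_1,\xi_2)$ lie in a set $E$. By Lemma \ref{spectral}(ii),
\begin{equation}\label{HS}
\|\cA_E\|\le C\big(\mathbf E[\,|\hat\pi(\xi_1+\xi_2)|^2\one_E]\big)^{1/20}.
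\end{equation}
In particular $\|\cA\|\le C$. Put $\cC(z_1)=\int G(z')G(z'+z_1)dz'$. Then $\|\cA\|^2=\iint\cC(z_1-z_2)^2d\mu\,d\mu$. By the Cauchy--Schwarz inequality and $\mu*b^2\le f$,
\begin{equation}\label{lin}
\|\cB\|^2=\iint b(t-s_1)b(t-s_2)\,\cC(z_1-z_2)\,d\mu\,d\mu\le f(t)\|\cA\|.
\end{equation}

\emph{Step 2: kernels that are constant on blocks.} Fix an integer $N$ and a horizon $t_0$. For $1\le j\le N$, tile $\X$ by cubes of side $l_j=\delta\lceil\delta^{j/N-1}\rceil$, called $j$-blocks. An $N$-block is a single site. Let $\pi_j$ be uniform on a $j$-block, and put
\[
\Psi_j=\sup_{t\le t_0}\frac{\|\pi_j*Z^2(t,0)\|_{r/2}}{f(t)},\qquad\Psi_0=0 .
\]
These numbers are finite, and $\Psi_N=\sup_{t\le t_0}\|Z(t,0)\|_r^2/f(t)$. Suppose that a kernel $\cA'$ vanishes at times after $t$ and is constant on $j$-blocks in both spatial variables. We claim that
\begin{equation}\label{block}
\|\cQ(\cA')\|_{r/2}\le C_r\|\cA'\|\,\Psi_j\,f(t).
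\end{equation}

Indeed, the corresponding $Y(s',\cdot)$ is also constant on $j$-blocks. So in the brackets of both $Y$ and $\cQ(\cA')$, the factor $Z^2$ may be replaced by its block average. By Lemma \ref{renewal}, that average has $L^{r/2}$ norm at most $C\Psi_jf(t)$. Since $r\ge4$, the inequalities of Burkholder, Minkowski and H\"older give
\begin{align*}
\|Y(z')\|_r^2&\le C_r\Psi_jf(t)\int\cA'(z',z'')^2dz'',\\
\|\cQ(\cA')\|_{r/2}^2&\le C_r\Psi_jf(t)\int\|Y(z')\|_r^2\,dz'.
\end{align*}
This proves \eqref{block}. With $j=N$, it holds for every kernel that vanishes after time $t$.

\emph{Step 3: induction over the scales.} Take $\pi=\pi_j$, and put $\xi^*=|\xi_1|\vee|\xi_2|$. Split $\cA=\cA_{\rm lo}+\cA_{\rm mid}+\cA_{\rm hi}$ according to the three ranges
\[
\xi^*\le\frac1{Ll_{j-1}},\qquad\frac1{Ll_{j-1}}<\xi^*\le\frac1{Ll_j},\qquad\xi^*>\frac1{Ll_j}.
\]
For $j=1$ the low range is empty and the middle range starts at $0$. Below, $o(1)$ refers to $\delta\to0$ with $N$ fixed, uniformly in $t$, $t_0$ and $i_0$.

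By Lemma \ref{spectral}(i), the middle range has probability at most $C/N$ for small $\delta$. The same lemma shows that, outside an event of probability $O(\log L/L)$,
\[
\xi^*\notin[1/(Ll_j),\,L/l_j]\qquad\text{and}\qquad|\xi_1|/|\xi_2|\notin[\tfrac12,2].
\]
In the high range, these two properties force $|\xi_1+\xi_2|\ge L/(2l_j)$. Since $|\hat\pi_j(\xi)|\le C/(l_j|\xi|)$, \eqref{HS} yields
\[
\|\cA_{\rm lo}\|\le C,\qquad\|\cA_{\rm mid}\|\le CN^{-1/20},\qquad\|\cA_{\rm hi}\|=o(1).
\]

By the discrete Poincar\'e inequality, averaging a kernel over blocks of side $l$ changes it by at most $Cl$ times the norm of its spatial gradient. Hence $\cA_{\rm lo}$ is within $C/L$ of its average over $(j-1)$-blocks, and $\cA_{\rm mid}$ is within $C/L$ of its average over $j$-blocks. Apply \eqref{block} to these two averages. Apply it with index $N$ to the two remainders and to $\cA_{\rm hi}$. Bound the linear term in \eqref{expand} by Burkholder's inequality and \eqref{lin}. We obtain
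\[
\Psi_j\le1+C_r\big(\Psi_N^{1/2}+\Psi_{j-1}+N^{-1/20}\Psi_j+o(1)\Psi_N\big),
\]
with $C_r$ independent of $N$.

Choose $N$ so that $C_rN^{-1/20}\le1/2$. Induction on $j$ gives
\[
\Psi_N\le C_{r,N}\big(1+\Psi_N^{1/2}+o(1)\Psi_N\big).
\]
For small $\delta$ this bounds $\Psi_N$ independently of $t_0$, which is the first assertion.

\emph{Step 4: concentration.} If $\pi$ is uniform on $\X_q$, Lemma \ref{spectral}(i) gives $\mathbf E|\hat\pi(\xi_1+\xi_2)|^2\le Cq+o(1)$. So $\|\cA\|\le Cq^{1/20}+o(1)$. With $r=4$, the bounds \eqref{lin} and \eqref{block} show that the $L^2$ norm of \eqref{expand} is at most $Cf(t)(\|\cA\|^{1/2}+\|\cA\|)$. This proves \eqref{conc}.
\end{proof}

Theorem \ref{main2}(i) follows. With Lemma \ref{renewal}, so does the third consequence listed after that theorem.

\subsection{Identifying the critical limit}
Fix a sequence with $\delta\to0$ and $m(t)\to\infty$, where $t=t_\delta$. We use Section \ref{secsheet} with $T=0$. Let $\kappa^*_s(w)$ be the deterministic kernel in \eqref{cr1} at time $s$, or the one in \eqref{cr2}. Thus $\int(\kappa_s^*)^2dw=1$. Here and below $s\le0$, and $s=0$ if $\beta=1/2$.

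\begin{lem}[An approximate critical equation]\label{approx}
There are stationary predictable fields $\sigma$, bounded in $L^4$, such that $\sigma(0,0)$ has the law of $U_\delta(t,x)/m(t)$ and
\[
\|\sigma(s,0)-I(\kappa_s^*)\|_2\to0,\qquad\|\sigma(s,0)\|_2\to1,\qquad\limsup\|Q_w-1\|_1\le Cq^{1/40}.
\]
Moreover, $f(t-\cdot)/f(t)\to1$ in $\bar\rho$-probability.
\end{lem}

\begin{proof}
Let $\beta<1/2$. By Lemma \ref{renewal}, $t\to\infty$, and the functions $f(t+\cdot)$ are uniformly bounded and eventually equicontinuous on compact sets. By Lemma \ref{kernel}, $\bar\rho$ converges in $L^1$ to a gamma density $\rho_0$. So every limit point $\bar f$ satisfies $\bar f=\rho_0*\bar f$ on $\R$. By the Choquet--Deny theorem \cite[XI.9]{Fe}, bounded continuous solutions of this equation are constant. Thus $f(t+s)/f(t)\to1$ locally uniformly.

Take $\sigma(s,y)=Z(t+s,y)/f(t)^{1/2}$, with the noise shifted by $t$. The assertions follow from \eqref{damped}, Lemma \ref{kernel}(iii) and Proposition \ref{moments}.

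Let $\beta=1/2$. If $t\le\delta^c$ along a subsequence, for some $c>0$, then $\limsup\lambda^2\int_0^tk<1$ and $m(t)$ stays bounded there. Hence $h=(t\wedge1)/L^2$ is $\delta^{o(1)}$. By Lemma \ref{renewal}, $m(t-h)/m(t)\to1$. Since $\int_0^h\bar\rho\to1$, the last assertion follows.

Let $U$ be the solution started at time $-t$, and put $\sigma(z)=(U(0,0)\circ\tau_z)/m(t)$. For $z=(-s',y)$ with $0\le s'\le h$, the variable $m(t)\sigma(z)$ is the value at $z$ of the solution started at time $-t-s'$. By the chaos expansion, its conditional expectation given the noise after time $-t$ is $U(z)$. Therefore, uniformly in these $z$,
\[
\|\sigma(z)-U(z)/m(t)\|_2^2=1-m(t-s')^2/m(t)^2\to0 .
\]
By Lemma \ref{kernel}(iii), the times in $[-h,0]$ contribute $I(\kappa_0^*)+o(1)$ to the equation for $\sigma(0,0)$. The second moment of this contribution tends to $1$. The rest of $\sigma(0,0)$ is orthogonal to it, and $\|\sigma(0,0)\|_2=1$, so the rest tends to $0$. Finally, $Q_w$ is a time average of spatial averages to which \eqref{conc} applies.
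\end{proof}

The critical equation is not a contraction. We use the following minimum principle instead.

\begin{lem}[Minimum principle]\label{minimum}
Let $\gamma$ be bounded on $\Sc$, and put $\bar\gamma(s)=\int\kappa_s^*(w)^2\gamma(w)dw$. Suppose that, almost everywhere, $\gamma(w)\ge\bar\gamma(\st(w))$ and $\gamma(w)\ge1-e(q)$, where $e(q)\to0$ as $q\to0$. Then $\bar\gamma\ge1$.
\end{lem}

\begin{proof}
The number $\alpha=\int_{q\le q_0}(\kappa_s^*)^2dw$ is positive and independent of $s$. The hypotheses give
\[
\inf\bar\gamma\ge\alpha\big(1-\sup_{q\le q_0}e(q)\big)+(1-\alpha)\inf\bar\gamma .
\]
Hence $\inf\bar\gamma\ge1-\sup_{q\le q_0}e(q)$. Let $q_0\to0$.
\end{proof}

For an adapted process $X(s)$, $s\le0$, put $J_w=\E[X(\st(w))^2|\sG_w]^{1/2}$. Call $X$ a \emph{regular solution} if
\[
X(s)=\int\kappa_s^*J\,dB,\qquad\|X(s)\|_2=1,\qquad\E J_w\ge1-e(q)\ \text{ a.e.},
\]
for some function $e$ with $e(0+)=0$. The solutions described in Theorem \ref{main2}(ii) are regular. Indeed, the $\sigma$-field of $B$ on $\{q'\le q\}$ decreases to a trivial one as $q\to0$, and for $\beta<1/2$ stationarity gives uniformity in $p$.

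\begin{prop}[Existence, uniqueness and convergence]\label{critical}
There is exactly one regular solution $X$. It is stationary if $\beta<1/2$. Moreover, $\sigma(0,0)\Rightarrow X(0)$.
\end{prop}

\begin{proof}
\emph{Uniqueness.} Let $X,X'$ be regular solutions, and put $\gamma(w)=\E[J_wJ'_w]$. By It\^o's isometry, $\bar\gamma(s)=\E[X(s)X'(s)]$. The conditional Cauchy--Schwarz inequality gives $\gamma(w)\ge\bar\gamma(\st(w))$. Since $\|J_w-1\|_2^2=2-2\E J_w$, and likewise for $J'$, the other hypothesis of Lemma \ref{minimum} holds too. So $\E[X(s)X'(s)]\ge1$, which means $X=X'$.

If $\beta<1/2$, a time shift of a regular solution is a regular solution for the shifted noise. Uniqueness therefore implies stationarity.

\emph{Existence and convergence.} Apply Proposition \ref{transfer} to the fields of Lemma \ref{approx}. Define functionals $j_\delta(w)$ of $B$ by $j_\delta(w)^\delta=\E[Q_w^{1/2}|B_\delta]$. They are bounded in $L^\infty(\Sc;L^2)$, so along a subsequence they have a weak-$*$ limit. Let $\bar J$ be the adapted projection of this limit. By Lemma \ref{approx}, almost everywhere,
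\begin{equation}\label{Jbar}
\|\bar J_w\|_2\le1,\qquad\E\bar J_w\ge1-Cq^{1/40}.
\end{equation}
Define $X(s)=\int\kappa_s^*\bar J\,dB$, and let $J$ be associated with $X$ as above.

Every square integrable functional $F$ of $B$ has the form $\E F+\int\Phi\,dB$. So Lemma \ref{approx} and Proposition \ref{transfer}(c) give
\begin{equation}\label{weak}
\E[\sigma(s,0)F^\delta]\to\E[X(s)F].
\end{equation}
Take $s=\st(w)$ and $F=X(s)$. By stationarity, the Cauchy--Schwarz inequality on $\square_w$, and Proposition \ref{transfer}(b),
\begin{align*}
\E[\sigma(s,0)F^\delta]=\E A_w[\sigma(s,0)F^\delta]&\le\E\big[Q_w^{1/2}(A_w[(F^\delta)^2])^{1/2}\big]\\
&=\E[j_\delta(w)J_w]+o(1).
\end{align*}
Integrate against nonnegative test functions of $w$ and pass to the limit. For almost every $w$ we obtain
\begin{equation}\label{CS}
\|X(\st(w))\|_2^2\le\E[\bar J_wJ_w]\le\|\bar J_w\|_2\,\|X(\st(w))\|_2 .
\end{equation}

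By \eqref{Jbar} and \eqref{CS}, Lemma \ref{minimum} applies to $\gamma(w)=\|\bar J_w\|_2^2$, for which $\bar\gamma(s)=\|X(s)\|_2^2$. Hence $\|X(s)\|_2=1$ for all $s$. Both inequalities in \eqref{CS} are then equalities, so $\bar J=J$. Thus $X$ is a regular solution.

Finally, \eqref{weak} with $F=X(0)$ gives $\|\sigma(0,0)-X(0)^\delta\|_2\to0$. Every subsequence has a further subsequence of this kind. By uniqueness, the whole sequence converges in law.
\end{proof}

\subsection{Completing the proof of the second main theorem}
Propositions \ref{moments} and \ref{critical} give existence, uniqueness, convergence in law, and the finiteness and convergence of all moments. If $X(B)$ is a regular solution, so is $-X(-B)$. Hence $\nu_\beta$ is symmetric. Two properties remain.

\emph{The law has no atoms.} Write $X(0)=\int\kappa_0^*J\,dB$. On the strip $q>1-h$, replace $J_{(p,q)}$ by $J_{(p,1-h)}$. By martingale convergence in $q$ and dominated convergence in $p$, this changes the integral by $o(\sqrt h)$ in $L^2$ as $h\to0$. Conditionally on the noise in $\{q\le1-h\}$, the new integral is Gaussian. Its conditional variance, divided by $h$, converges in $L^1$ to
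\[
\Upsilon=\int\kappa_0^*(p,1)^2J_{(p,1)}^2\,dp .
\]
It follows that $\mathbb P(X(0)=x)\le\mathbb P(\Upsilon=0)$ for every $x$.

If $\beta=1/2$, then $J_{(p,1)}\to1$ in probability as $p\to0$, so $\Upsilon>0$ almost surely. If $\beta<1/2$, then $J_{(p,1)}^2=X(p)^2$. Its long time averages converge to $1$ by the ergodic theorem, so again $\Upsilon>0$ almost surely. In particular $\nu_\beta\{0\}=0$, and so $|U_\delta(t,x)|\to\infty$ in probability.

\emph{The fourth moment exceeds $3$.} Use \eqref{expand} with $\pi$ the point mass at $0$ and $i_0=\infty$. It gives
\[
\operatorname{Var}(Z(z)^2)=4\int\E\big[(\cB(z')+Y(z'))^2Z(z')^2\big]dz' .
\]
By Picard iteration, $Z(z')$ and $\cB(z')+Y(z')$ are $L^4$ limits of finite sums of multiple Wiener integrals with nonnegative kernels. By the product formula, their squares also have nonnegative kernels, and are therefore nonnegatively correlated. Thus
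\[
\operatorname{Var}(Z(z)^2)\ge2\iint\cA(z',z'')^2f(s')f(s'')\,dz'dz''.
\]

Let $\cA_0$ and $\cA_1$ be the contributions of $\rho^{*0}$ and $\rho$ to $\cA$. Then $\cA^2\ge\cA_0^2+2\cA_0\cA_1$. Also $\|\cA_0\|=1$, $\|\cA_1\|\le1$, and $\langle\cA_0,\cA_1\rangle=\int\cC^2\rho$. Divide by $f(t)^2$, and use Lemma \ref{renewal} and the last assertion of Lemma \ref{approx}. We get
\[
\E X(0)^4\ge3+4\liminf_{\delta\to0}\int\cC(z_1)^2\rho(z_1)\,dz_1 .
\]
Consider the points $z_1=(s_1,y_1)$ with $|y_1|\le\delta^{1/2}$, and with $0\le s_1\le1$ if $\beta<1/2$ or $0\le s_1\le\delta$ if $\beta=1/2$. By Lemma \ref{kernel}(iii), we may estimate $\cC$ and $\rho$ using the model kernel. This shows that $\cC\ge c$ on this set and that its $\rho$-mass is at least $c$. Hence $\E X(0)^4>3$, and Theorem \ref{main2} is proved. \qed

It remains to check that $m\to\infty$ in the first two consequences listed after Theorem \ref{main2}. In the original variables, for every integer $N\ge1$,
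\[
m(t)^2\ge\sum_{j=0}^N\Big(\lambda^2\int_0^{t/N}k(s)\,ds\Big)^j .
\]
By Lemma \ref{kernel}(ii), the expression in parentheses tends to $\infty$ in the first case and to $\hat\lambda^2\ge1$ in the second.

\appendix
\section{Glossary of frequently used notation}
\begin{itemize}
\item $\delta$, $L$: the mesh and $\log(1/\delta)$.
\item $\lambda_\delta$, $\eps$: the weakened noise strength \eqref{tune} and the lattice coupling.
\item $K$, $\cK$, $G$: the lattice kernel, the model kernel, and the damped kernel \eqref{norm}.
\item $w=(p,q)$, $\sG_w$: a scale, and the $\sigma$-field of $B$ on $R_w$.
\item $A_w$, $Q_w$: the average over $\square_w$, and this average of $\sigma^2$.
\item $F^\delta$: the functional $F$ evaluated at the white noise $B_\delta$.
\item $Z$, $f$: the damped solution and its second moment.
\item $\nu_\beta$: the limit law at and beyond the critical point.
\end{itemize}

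\end{document}
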